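# Toward a computer-free proof that the Fano matroid has no quadratic Gröbner basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The base polytope of the Fano matroid has no regular unimodular flag triangulation, and both known proofs rely on satisfiability solvers. This paper does not give a simpler proof of the full theorem. It gives short proofs by hand of three special cases: lexicographic triangulations, triangulations with a nontrivial symmetry, and the triangulations induced by an explicit full-dimensional cone of height functions. In particular, we prove without a computer that no lexicographic or reverse lexicographic order gives a quadratic Gröbner basis for a matroid with the Fano plane or its dual as a minor.

## 1. Introduction

White [Whi] conjectured that quadrics generate the toric ideal of every matroid. Herzog and Hibi [HH] later asked whether a quadratic Gröbner basis always exists. By [Stu, Theorem 8.3 and Corollary 8.9], this amounts to asking for a regular unimodular flag triangulation of the base polytope. We call such a triangulation *quadratic*. After the computations in [HHKS], the Fano matroid $F_7$ and its dual were the smallest undecided cases. Two groups settled them independently in June 2026.

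**Theorem 1.1** ([DFMR], [BCLLM]). *The base polytope $P_{F_7}$ has no quadratic triangulation.*

De Loera, Ferroni, Morales and Rambau use six SAT refutations and $102$ orbits of Farkas certificates. Backman, Cheung, Lasoń, Liu and Michałek give an SMT solver constraints from all $181{,}734$ circuits of the polytope.

The aim of the present work was a proof of Theorem 1.1 that can be checked by hand. **That aim is only partly met: Theorem 1.1 is not reproved here in full.** We prove the cases listed below, without using Theorem 1.1 or any machine computation.

Take $E=\mathbb Z/7$ as the ground set, with lines $\{k,k+2,k+3\}$. Put $A_k=\{k-2,k,k+2\}$ and $C_k=\{k-1,k,k+1\}$.

**Theorem 1.2.** *A triangulation $\Delta$ of $P_{F_7}$ is not quadratic in any of the following cases.*

1. *It is induced by a height function $h$ for which some base $S$ satisfies $|h(S)|>3|h(T)|$ for all bases $T\ne S$.*
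2. *It contains the simplex with vertices $A_0,\dots,A_6$ and the seven edges $C_kA_{k-2}$.*
3. *It is invariant under a nontrivial automorphism of $F_7$.*

**Corollary 1.3.** *If a matroid has $F_7$ or $F_7^*$ as a minor, then its toric ideal has no quadratic Gröbner basis for any lexicographic or graded reverse lexicographic order, however the variables are arranged.*

The main tool is a lemma on the bases near a fixed vertex (Lemma 3.1). In case (2), it combines with three cubic relations to force seven heights to be strictly monotone around a cycle.

### Additional related work

The ideal of $F_7$ is generated by quadrics [Kas], and every matroid base polytope has a regular unimodular triangulation [BL]. The polytope $P_{F_7}$ also has non-regular unimodular flag triangulations [DFMR], so any proof of Theorem 1.1 must use regularity.

Several of our ingredients are known. Lemma 2.1 is the standard description of standard monomials [Stu, Chapter 8], and its first assertion is the flag form of the Carrier Lemma in [DFMR]. The quadratic fibers are described in both [DFMR] and [BCLLM]. The relation behind Lemma 3.1 is the cubic of a chordless hexagon, familiar from edge rings of bipartite graphs [OH]. The heights in Corollary 4.2 are modelled on the alcoved triangulation of the hypersimplex [LP].

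### Outline

Section 2 recalls the necessary facts about fibers. Sections 3, 4 and 5 prove parts (1), (2) and (3) of Theorem 1.2. Section 6 describes what is left.

## 2. Preliminaries

The lines of $F_7$ are
$$023,\quad 134,\quad 245,\quad 356,\quad 046,\quad 015,\quad 126.$$
The other $28$ triples are the bases. We identify each base with its indicator vector, and $P_{F_7}$ is the convex hull of these vectors. We write $x\oplus y$ for the third point on the line through $x$ and $y$. This operation is addition in $\mathbb F_2^3$, once the points are identified with its nonzero vectors.

A *monomial* is a multiset of bases, written as a product. Its *fiber* is the set of monomials with the same vector sum, and we write $m\sim m'$ for members of one fiber. A height function $h$ on the bases extends additively to monomials. Given a triangulation, a monomial is a *clique* if any two distinct bases in it are joined by an edge.

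**Lemma 2.1.** *Let $\Delta$ be a quadratic triangulation induced by $h$. Every fiber contains exactly one clique. This clique is strictly lower than every other monomial in the fiber.*

*Proof.* Consider a fiber of degree $r$ with sum $y$. Let $\sigma$ be the face of $\Delta$ whose relative interior contains $y/r$. By unimodularity, $y$ is a positive integer combination of the vertices of $\sigma$. This combination is a clique $m$ in the fiber.

By flagness, any clique in the fiber spans a face whose relative interior contains $y/r$. That face is $\sigma$, so the clique equals $m$ by affine independence.

By regularity, some affine function agrees with $h$ on the vertices of $\sigma$ and is smaller than $h$ on all other bases. It takes the same total value on every monomial in the fiber. Every monomial other than $m$ uses a base outside $\sigma$, and is therefore higher than $m$. ∎

Thus a pair of bases is an edge exactly when it is the lowest pair in its fiber. There are three kinds of pairs.

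* If the bases share two points, their fiber is a singleton, so they are always joined.
* If they share exactly one point $e$, their fiber has two elements. Indeed, exactly one of the three pairings of the remaining four points contains a pair collinear with $e$. The two elements have different heights, and the lower one is an edge.
* If they are disjoint, they partition $E\setminus u$ for some point $u$. Four of the ten partitions of $E\setminus u$ into triples contain a line, so the fiber has six elements. We call its unique edge the *central edge* $t_u$.

## 3. Obstructions at a single vertex

Fix a base $S=\{x,y,z\}$ and put $u=x\oplus y\oplus z$. The complement of $S$ in $E\setminus u$ is a line. The two *hexagon monomials* of $S$ are
$$\{x,y,x\oplus z\}\,\{y,z,y\oplus x\}\,\{z,x,z\oplus y\},$$
$$\{x,y,y\oplus z\}\,\{y,z,z\oplus x\}\,\{z,x,x\oplus y\}.$$
Both have sum $S+\chi_{E\setminus u}$.

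For each of the six bases $N$ occurring in them, the complement $\overline N=(E\setminus u)\setminus N$ is a base. The six pairs $N\overline N$ form the whole fiber of $t_u$. If $NN'N''$ is a hexagon monomial, then $N'$ and $N''$ share one point, and their fiber is
$$\{\,N'N'',\ S\overline N\,\}. \tag{3.1}$$
Exactly one of the two hexagon monomials contains an endpoint of $t_u$. We call the other one the *remote* monomial of $S$.

**Lemma 3.1** (Hexagon Lemma). *In a quadratic triangulation, every base $S$ is joined to $\overline R$ for some base $R$ of its remote monomial.*

*Proof.* Write $t_u=N\overline N$, where $H=NN'N''$ is a hexagon monomial. We first show that $SN\overline N$ or $H$ is a clique.

If $S\overline N$ is an edge, then $SN\overline N$ is a clique, because $S$ and $N$ share two points. Otherwise $N'N''$ is an edge by (3.1), and
$$h(H)<h(S)+h(t_u)<h(S)+h(N'\overline{N'}).$$
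Cancelling $h(N')$ gives $h(NN'')<h(S\overline{N'})$, so $NN''$ is an edge. The same argument shows that $NN'$ is an edge. Hence $H$ is a clique.

The remote monomial lies in the same fiber and differs from both candidates, so it is not a clique. One of its pairs is therefore a non-edge, and (3.1) gives the claim. ∎

*Proof of Theorem 1.2(1).* Suppose that $\Delta$ is quadratic. If $h(S)>0$, then $S\overline N$ is the higher element of every fiber (3.1). This contradicts Lemma 3.1.

If $h(S)<0$, then every pair $ST$ is lowest in its fiber, so $S$ is joined to all other bases. Take a hexagon monomial $NN'N''$, and let $m$ be the clique in the fiber of $\overline N\,\overline{N'}\,\overline{N''}$. Then $Sm$ and $t_u^2$ are both cliques with sum $2\chi_{E\setminus u}$. They are distinct because $S$ is not an endpoint of $t_u$. This contradicts Lemma 2.1. ∎

*Proof of Corollary 1.3.* A quadratic Gröbner basis for such an order gives a quadratic placing or pulling triangulation of the base polytope [Stu, Chapter 8]. This triangulation is induced by heights $\pm\varepsilon^i$ along an ordering of the vertices, for all sufficiently small $\varepsilon>0$.

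The base polytope has a face that is lattice equivalent to the base polytope of the given minor. Moreover, $x\mapsto\chi_E-x$ identifies $P_{F_7^*}$ with $P_{F_7}$. Restricting to that face gives a quadratic triangulation of $P_{F_7}$ whose heights satisfy Theorem 1.2(1), a contradiction. ∎

## 4. An obstruction around a cycle

Translation divides the bases into four orbits.

| $k$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $A_k$ | 025 | 136 | 024 | 135 | 246 | 035 | 146 |
| $B_k$ | 014 | 125 | 236 | 034 | 145 | 256 | 036 |
| $C_k$ | 016 | 012 | 123 | 234 | 345 | 456 | 056 |
| $D_k$ | 013 | 124 | 235 | 346 | 045 | 156 | 026 |

Throughout this section, suppose that $\Delta$ is quadratic and contains the simplex and the edges of Theorem 1.2(2). After subtracting an affine function, we may assume that $h(A_k)=0$ for all $k$ and that the heights
$$b_k=h(B_k),\qquad c_k=h(C_k),\qquad d_k=h(D_k)$$
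are positive. Any two of the $A_k$ are joined. In particular, $t_{k+4}=A_kA_{k+1}$.

We use the following two-element fibers and their translates:
$$
\begin{aligned}
C_0A_2&\sim B_0D_6, &\qquad C_0A_3&\sim D_0D_5, &\qquad C_1A_5&\sim D_0A_0,\\
D_0A_6&\sim B_0A_1, & B_0A_0&\sim C_1D_4.
\end{aligned}
\tag{4.1}
$$
Consider the statements
$$X_k:\ c_k>b_k+d_{k-1},\qquad\qquad Y_k:\ c_k>d_k+d_{k-2}.$$
By (4.1), $X_k$ holds exactly when $B_kD_{k-1}$ is an edge and $C_kA_{k+2}$ is not. Likewise, $Y_k$ holds exactly when $D_kD_{k-2}$ is an edge and $C_kA_{k+3}$ is not.

**Lemma 4.1.** *For every $k$:*

* (a) *at least one of $X_k$ and $Y_k$ holds;*
* (b) *if $X_k$ fails, then $d_{k-2}<d_{k-1}$;*
* (c) *if $X_{k-1}$ holds, then $Y_k$ fails;*
* (d) *if $X_k$ holds and $Y_k$ fails, then $d_{k-2}>d_{k-1}$.*

*Proof.* The hypotheses on $\Delta$ are invariant under translation, so we may take $k=0$.

(a) We have
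$$C_0A_2A_3\sim C_1A_5A_6\sim D_0A_0A_6\sim B_0A_0A_1,$$
since each of these monomials uses $0$ and $1$ twice and every other point once. The pair $C_1A_6$ is an edge by hypothesis. The last three fibers in (4.1) now give the following.

* If $c_1<d_0$, the second monomial is a clique.
* If $d_0<c_1$ and $d_0<b_0$, the third is a clique.
* If $b_0<d_0<c_1$, the fourth is a clique.

These cases are exhaustive, because two-element fibers have no ties. So the first monomial is not a clique, and one of $C_0A_2$ and $C_0A_3$ is a non-edge.

(b) If $X_0$ fails, then $C_0A_2$ is an edge. The bases $C_0$ and $A_1$ share two points, so $C_0A_1A_2$ is a clique. Since
$$C_0A_1A_2=016\cdot136\cdot024\ \sim\ 013\cdot026\cdot146=D_0D_6A_6,$$
Lemma 2.1 gives $c_0<d_0+d_6$. By (a), we also have $c_0>d_0+d_5$. Hence $d_5<d_6$.

(c) Consider
$$C_0A_1A_5=016\cdot136\cdot035\ \sim\ 013\cdot036\cdot156=D_0B_6D_5.$$
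The left side is a clique, because $C_0A_5$ is an edge by hypothesis. On the right side, $D_0$ and $B_6$ share two points. If $X_6$ and $Y_0$ both held, then $B_6D_5$ and $D_0D_5$ would be edges, and the right side would be a second clique.

(d) Apply Lemma 3.1 to $C_0=016$. Here $u=3$ and $t_3=146\cdot025$, so the remote monomial is $014\cdot156\cdot026$. Thus $C_0$ is joined to one of
$$256=B_5,\qquad 024=A_2,\qquad 145=B_4.$$
The second option is excluded by $X_0$.

Suppose that $C_0B_5$ is an edge. As $C_0B_5\sim D_5D_6$, we get $c_0+b_5<d_5+d_6$. Since $c_0>d_6$ by $X_0$, it follows that $b_5<d_5$.

Now apply Lemma 3.1 to $D_5=156$. Here $u=4$ and $t_4=136\cdot025$, so the remote monomial is $135\cdot256\cdot016$. Thus $D_5$ is joined to one of $026=D_6$, $013=D_0$ and $235=D_2$. Each option is impossible:

* $D_5D_6$ lies in the fiber of the edge $C_0B_5$;
* $D_5D_0$ is a non-edge because $Y_0$ fails;
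* $D_5D_2\sim A_3B_5$, and $d_5+d_2>b_5$.

Therefore $C_0B_4$ is an edge. As $C_0B_4\sim B_0D_5$, this and $X_0$ give
$$b_0+d_6<c_0<c_0+b_4<b_0+d_5,$$
so $d_6<d_5$. ∎

*Proof of Theorem 1.2(2).* If every $X_k$ fails, then (b) gives $d_0<d_1<\dots<d_6<d_0$, which is impossible. So some $X_k$ holds.

By (c) and (a), $X_{k-1}$ implies that $Y_k$ fails and $X_k$ holds. Going around the cycle, every $X_k$ holds and every $Y_k$ fails. Then (d) gives $d_0>d_1>\dots>d_6>d_0$, which is again impossible. ∎

**Corollary 4.2.** *Let $h$ vanish on the $A_k$ and be positive on the other bases, and suppose that $c_k<c_{k-1}+d_k$ for all $k$. Then $h$ does not induce a quadratic triangulation. In particular, for any $\alpha_0,\dots,\alpha_6>0$, no sufficiently small perturbation of $\sum_k\alpha_kx_kx_{k+1}$ induces one.*

*Proof.* Suppose that $h$ induces a quadratic triangulation. The zero set of $h$ is a lower face, so the $A_k$ span a simplex of the triangulation. Since $C_kA_{k-2}\sim C_{k-1}D_k$, the inequalities make each $C_kA_{k-2}$ an edge. This contradicts Theorem 1.2(2).

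The function $\sum_k\alpha_kx_kx_{k+1}$ vanishes on the $A_k$. It has $b_k=d_k=\alpha_k$ and $c_k=\alpha_{k-1}+\alpha_k$, so it satisfies all the strict inequalities.

The $A_k$ are linearly independent, because their circulant matrix has the nonzero eigenvalues $1+\zeta^2+\zeta^{-2}$, where $\zeta^7=1$. Thus a small perturbation can be made to vanish on the $A_k$ by subtracting a small linear function. This preserves both the strict inequalities and the induced subdivision. ∎

Modulo affine functions, the hypotheses of Corollary 4.2 define a nonempty open cone in the $21$-dimensional space of heights.

## 5. Symmetric triangulations

*Proof of Theorem 1.2(3).* The automorphism group of $F_7$ is $\mathrm{GL}_3(\mathbb F_2)$, of order $168$. It suffices to show that a quadratic triangulation $\Delta$ cannot be invariant under an element of order $2$, $3$ or $7$.

*Order $2$.* An involution fixes a line $\{e,p,q\}$ pointwise and sends every other point $x$ to $x'=x\oplus e$. It therefore exchanges the two elements of the fiber
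$$\{e,p,x\}\{e,q,x'\}\sim\{e,p,x'\}\{e,q,x\}.$$
But exactly one of them is an edge.

*Order $3$.* Such an element fixes one point $u$. Its other two orbits are a line and the complement of that line in $E\setminus u$. It preserves $t_u$ and, having odd order, fixes both endpoints of $t_u$. These endpoints must then be the two orbits, but a line is not a base.

*Order $7$.* By Sylow's theorem, we may assume that $\Delta$ is invariant under translation. The heights inducing $\Delta$ form a convex cone, so averaging gives an invariant height function $h$. Let $a,b,c,d$ be its values on the four orbits of bases.

The automorphism $k\mapsto2k$ permutes the orbits of $A_0$, $B_0$ and $C_0$ cyclically. Using it and subtracting a constant, we may assume that $a=0$ and $b,c\ge0$. The fiber of $t_4$ consists of
$$A_0A_1,\quad B_1B_6,\quad C_2C_6,\quad A_3D_6,\quad B_5D_0,\quad C_0D_2,$$
with heights $0$, $2b$, $2c$, $d$, $b+d$ and $c+d$. Hence $h(t_4)=\min(0,d)$.

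The clique $t_4^2$ lies in the fiber of $D_0D_2D_5D_6$. Lemma 2.1 gives $2\min(0,d)<4d$, so $d>0$. Then $t_4=A_0A_1$, and since it is strictly lowest in its fiber, $b,c>0$. Finally $c<c+d$, so Corollary 4.2 gives a contradiction. ∎

## 6. Conclusions and further comments

### 6.1. The remaining cases

A complete proof of Theorem 1.1 must still treat asymmetric triangulations outside cases (1) and (2). Lemmas 2.1 and 3.1 hold for every quadratic triangulation. Section 4, however, needs the seven central edges to form a cycle, together with further prescribed edges. We have no argument that reduces the general problem to this situation. For the remaining cases, the computations in [DFMR] and [BCLLM] are still the only proofs known to us.

### 6.2. A short certificate of non-regularity

The central edges of the flag triangulation in the appendix of [DFMR] form a forest, so Section 4 does not apply to it. Its non-regularity can nevertheless be seen from four edges. In the labelling of that paper, an inducing height function would satisfy
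$$
\begin{aligned}
h(024\cdot126)&<h(026\cdot124), &\qquad h(124\cdot136)&<h(126\cdot134),\\
h(134\cdot356)&<h(136\cdot345), & h(026\cdot345)&<h(024\cdot356).
\end{aligned}
$$
The left sides and the right sides involve the same eight bases, so adding these inequalities gives $0<0$.

**Question 6.1.** Does every unimodular flag triangulation of $P_{F_7}$ have a certificate of non-regularity with at most four edges?

A direct proof of a positive answer would give the simpler proof of Theorem 1.1 that is still missing.

## References

* [BCLLM] S. Backman, N. Cheung, M. Lasoń, G. Liu and M. Michałek, *The Gröbner version of White's conjecture is false*, arXiv:2606.13960.
* [BL] S. Backman and G. Liu, *A regular unimodular triangulation of the matroid base polytope*, 2025.
* [DFMR] J. A. De Loera, L. Ferroni, S. Morales and J. Rambau, *There are matroid toric ideals without quadratic Gröbner bases*, arXiv:2606.11014.
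* [HH] J. Herzog and T. Hibi, *Discrete polymatroids*, J. Algebraic Combin. 16 (2002).
* [HHKS] K. Hayase, T. Hibi, K. Katsuno and K. Shibata, *Gröbner bases of toric ideals associated with matroids*, arXiv:2001.11835.
* [Kas] K. Kashiwabara, *The toric ideal of a matroid of rank 3 is generated by quadrics*, Electron. J. Combin. 17 (2010), R28.
* [LP] T. Lam and A. Postnikov, *Alcoved polytopes, I*, Discrete Comput. Geom. 38 (2007).
* [OH] H. Ohsugi and T. Hibi, *Koszul bipartite graphs*, Adv. in Appl. Math. 22 (1999).
* [Stu] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, University Lecture Series 8, American Mathematical Society, 1996.
* [Whi] N. White, *A unique exchange property for bases*, Linear Algebra Appl. 31 (1980).
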